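\documentclass[12pt,oneside]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks,citecolor=red]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb R}
\def\hd{{\dim_{\mathcal H}}}
\def\e{\epsilon}
\def\HS{{\mathrm{HS}}}

\title{A short proof of the necklace theorem for thin subsets of $\R^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Greenleaf, Iosevich and Pramanik proved that a compact set $E\subset\R^d$ with $\hd(E)>\frac{d+3}{2}$ contains closed chains, or necklaces, of any even length and constant gap $t$, for all $t$ in an interval. They also found rhombuses under a Fourier decay hypothesis. We obtain both results from one short argument, which needs only $d\ge3$ and $\hd(E)>\frac{d+2}{2}$. A telescoping identity shows that the density of chains with two or more edges joining a given pair of points converges in $L^2$. This replaces analytic interpolation and also keeps the vertices of the necklace distinct.
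\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Large subsets of Euclidean space tend to contain prescribed finite patterns. Positive Lebesgue measure forces a similar copy of every finite set, and by a theorem of Bourgain \cite{B86}, positive upper density in $\R^d$ forces a congruent copy of every large dilate of a non-degenerate simplex with $d$ vertices. Hausdorff dimension is a much weaker notion of size, as the following example shows.

\begin{theorem}[Maga \cite{Mag10}]\label{maga}
In each dimension $d\ge2$, some compact subset of $\R^d$ has Hausdorff dimension $d$ and avoids the vertex set of every parallelogram.
\end{theorem}

One response is to assume Fourier decay in addition, as Chan, \L aba and Pramanik do in \cite{CLP16}. Another is to look for configurations that can bend. Mattila and Sj\"olin \cite{MS99} showed that the distances in a compact set $E$ fill an interval when $\hd(E)>\frac{d+1}{2}$. Bennett, Iosevich and Taylor \cite{BIT16} extended this to \emph{chains}, that is, finite sequences of distinct points with prescribed distances between consecutive terms.

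Greenleaf, Iosevich and Pramanik \cite{GIP17} closed the chain into a \emph{necklace}. Their result, Theorem \ref{gip} below, has the threshold $\frac{d+3}{2}$. They write the integral counting even necklaces as the integral of the square of a chain count. They bound it from below by an induction on chains, and from above by means of an analytic family of kernels and Hirschman's three lines lemma. Further arguments treat four vertices, the Fourier decay hypothesis and degenerate necklaces.

Several papers have since returned to cycles. Iosevich and Magyar \cite{IM23} treat general distance graphs in sets of dimension close to $d$. Iosevich, Magyar, A.~McDonald and B.~McDonald \cite{IMMM25} find $4$-necklaces of constant gap in $\R^3$ when $\hd(E)>\frac{53-\sqrt{337}}{12}\approx2.887$. A preprint of A.~McDonald \cite{McD26} states the threshold $\frac{d+1}{2}$ for even cycles in Ahlfors--David regular sets, but does not cover general compact sets. The exponent $\frac{d+2}{2}$ appears in the finite field theorem of Iosevich, Jardine and B.~McDonald \cite{IJM21}. It also appears in work of Borges, Foster, Ou, Palsson and Romero Acosta \cite{BFOPR26}, who show that the gap vectors of cycles then form a set of positive Lebesgue measure. That conclusion does not reach the constant gap vectors, which form a null set.

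We give a short proof of the theorem of \cite{GIP17}. Let $T_\e$ be convolution with the sphere of radius $t$, smoothed at scale $\e$ and acting on $L^2$ of a Frostman measure on $E$. If $\hd(E)>\frac{d+2}{2}$, the operator and Hilbert--Schmidt norms satisfy
\[
\|T_\e-T_{\e/2}\|\le C\e^{\eta}\ \text{ for some }\eta>\tfrac12,
\qquad \|T_\e\|_\HS\le C\e^{-1/2}.
\]
The gain exceeds the loss, so the kernel of $T_\e^m$ converges in $L^2$ for every $m\ge2$. Two non-adjacent vertices cut a necklace into two chains with at least two edges each. Their limiting joint density is therefore a product of two $L^2$ functions, and gives no mass to the diagonal.

Several ingredients are borrowed. Writing the count of even necklaces as a square is the idea of \cite{GIP17}. Lemma \ref{gain} adapts an estimate of Iosevich, Sawyer, Taylor and Uriarte-Tuero, presented in \cite[Section 3]{GIP17}. Lemma \ref{interval} is the Mattila--Sj\"olin argument, in the form given in \cite{IMT12}. Telescoping over dyadic scales is applied to configuration integrals in \cite{IM23,IMMM25}. Counting closed walks with the operator and Hilbert--Schmidt norms is standard in spectral graph theory; see for instance \cite{CGW89}. What we add is Lemma \ref{converge} and its use for non-degeneracy. The proof relies only on the textbook facts listed in Section \ref{prelim}.

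\section{Statement of Results}

\begin{definition}
Let $t>0$. Points $x^1,\dots,x^k\in E$ form a \emph{$k$-necklace of constant gap $t$} in $E$ if $|x^j-x^{j+1}|=t$ for $1\le j\le k$, where $x^{k+1}=x^1$. The necklace is \emph{non-degenerate} if the $k$ points are distinct. A \emph{rhombus} of side $t$ is a non-degenerate $4$-necklace of constant gap $t$.
\end{definition}

\begin{remark}
Such a rhombus is called nonplanar in \cite{GIP17}, meaning that it need not lie in a plane. Section \ref{concluding} shows that it can in fact be chosen not to lie in one.
\end{remark}

Here is the theorem to be reproved.

\begin{theorem}[Greenleaf, Iosevich and Pramanik \cite{GIP17}]\label{gip}
Let $E\subset\R^d$ be compact.
\begin{enumerate}[(i)]
\item If $d\ge4$, $\hd(E)>\frac{d+3}{2}$ and $k$ is even, then $E$ contains a non-degenerate $k$-necklace of constant gap $t$ for all $t$ in some non-empty open interval.
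\item Let $d\ge3$ and $\delta>0$. If $\hd(E)>d-\delta$ and $E$ carries a non-zero finite Borel measure $\nu$ with
\begin{equation}\label{decay}
|\widehat\nu(\xi)|\le C|\xi|^{-1-\frac\delta2},
\end{equation}
then $E$ contains a rhombus of side $t$ for all $t$ in some non-empty open interval.
\end{enumerate}
\end{theorem}

We deduce both parts from a single statement.

\begin{theorem}\label{main}
Let $d\ge3$ and let $E\subset\R^d$ be compact with $\hd(E)>\frac{d+2}{2}$. There is a non-empty open interval $I$ such that, for every $t\in I$ and every even $k\ge2$, the set $E$ contains a non-degenerate $k$-necklace of constant gap $t$.
\end{theorem}

\begin{remark}
The interval does not depend on $k$. For $d=3$ the threshold is $\frac52$, which lowers the one in \cite{IMMM25}.
\end{remark}

\section{Proof of Theorems \ref{gip} and \ref{main}}

\subsection{Preliminary calculations}\label{prelim}

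For $0<a<d$ write $I_a(\nu)=\iint|x-y|^{-a}\,d\nu(x)\,d\nu(y)$. Let $\sigma_t$ be surface measure, not normalized, on the sphere $\{|x|=t\}$. We use three facts from \cite[Chapters 2 and 3]{M15}.

\begin{enumerate}[(A)]
\item If $E$ is compact and $0<s<\hd(E)$, then $E$ carries a probability measure $\mu$ with $\mu(B(x,r))\le Cr^s$ for all $x$ and $r$. If $E$ carries a non-zero finite measure $\nu$ with $I_a(\nu)<\infty$, then $\hd(E)\ge a$.
\item For every finite compactly supported measure $\nu$,
\[
I_a(\nu)=c_{a,d}\int|\widehat\nu(\xi)|^2|\xi|^{a-d}\,d\xi,\qquad c_{a,d}>0.
\]
By the parallelogram law this extends to signed $\nu$ with $I_a(|\nu|)<\infty$.
\item $|\widehat{\sigma_t}(\xi)|\le C_d\,t^{\frac{d-1}{2}}|\xi|^{-\frac{d-1}{2}}$.
\end{enumerate}

If $A$ is an integral operator on $L^2(\mu)$, then $\|A\|$ denotes its operator norm and $\|A\|_\HS$ the $L^2(\mu\times\mu)$ norm of its kernel. Recall that, for any bounded operator $B$,
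\begin{equation}\label{hs}
\|A\|\le\|A\|_\HS,\qquad \max\bigl(\|AB\|_\HS,\|BA\|_\HS\bigr)\le\|A\|_\HS\|B\|.
\end{equation}

Now let $E$ be as in Theorem \ref{main}. Fix $\eta\in(\frac12,1)$ such that
\[
a:=\tfrac{d+1}{2}+\eta<\hd(E),
\]
and take $\mu$ from (A) with $a<s<\hd(E)$. Then $\mu$ has no atoms, and summing over dyadic annuli gives $\sup_x\int|x-y|^{-a}\,d\mu(y)<\infty$. We work with real-valued functions. Since $2|f(x)f(y)|\le f(x)^2+f(y)^2$, we get
\begin{equation}\label{schur}
I_a(|f|\mu)\le C\|f\|_{L^2(\mu)}^2 .
\end{equation}

Put $R=\operatorname{diam}(E)+1$. From now on $0<t<R$, the parameter $\e$ runs through $1,\frac12,\frac14,\dots$, and constants are independent of both. Fix a smooth even function $\rho\ge0$ of integral $1$ supported in the unit ball. Set $\rho_\e(x)=\e^{-d}\rho(x/\e)$ and $\sigma_t^\e=\sigma_t*\rho_\e$. The function $\sigma_t^\e(x)$ is continuous in $(t,x)$, even in $x$, and zero unless $\bigl||x|-t\bigr|\le\e$. Moreover,
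\begin{equation}\label{sup}
0\le\sigma_t^\e(x)\le C\e^{-d}\sigma_t(B(x,\e))\le C\e^{-1}.
\end{equation}
Define a self-adjoint operator on $L^2(\mu)$ by
\[
T_\e f(x)=T_{t,\e}f(x)=\int\sigma_t^\e(x-y)f(y)\,d\mu(y).
\]

\begin{lemma}\label{gain}
We have $\|T_\e-T_{\e/2}\|\le C\e^\eta$ and $\|T_\e\|\le C$.
\end{lemma}

\begin{proof}
Let $K=\sigma_t^\e-\sigma_t^{\e/2}$. The function $\widehat\rho$ is bounded and Lipschitz, hence H\"older continuous of order $\eta$. So by (C),
\[
|\widehat K(\xi)|=|\widehat{\sigma_t}(\xi)|\,|\widehat\rho(\e\xi)-\widehat\rho(\e\xi/2)|
\le C|\xi|^{-\frac{d-1}{2}}(\e|\xi|)^\eta=C\e^\eta|\xi|^{a-d}.
\]
Fourier inversion, (B) and \eqref{schur} now give
\[
|\langle(T_\e-T_{\e/2})f,f\rangle|=\Bigl|\int\widehat K(\xi)\,|\widehat{f\mu}(\xi)|^2\,d\xi\Bigr|
\le C\e^\eta I_a(f\mu)\le C\e^\eta\|f\|_{L^2(\mu)}^2 .
\]
By self-adjointness this is the first bound. Summing it over dyadic scales gives the second, since $\|T_1\|\le C$ by \eqref{sup}.
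\end{proof}

\begin{lemma}\label{interval}
The limit $M(t)=\lim_{\e\to0}\langle T_{t,\e}1,1\rangle$ exists, and it is positive on a non-empty open interval $I\subset(0,R)$.
\end{lemma}

\begin{proof}
By Lemma \ref{gain} the convergence is uniform on $(0,R)$, so $M$ is continuous. For $x,y\in E$, polar coordinates give
\[
\int_0^R\sigma_t^\e(x-y)\,dt=\int_{|z|<R}\rho_\e(x-y-z)\,dz=1 .
\]
Integrating against $\mu\times\mu$ and letting $\e\to0$, we find $\int_0^RM(t)\,dt=1$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Fix $t\in I$ and an even $k$. We may assume $k\ge4$, since any edge of a necklace is a $2$-necklace. Define a positive measure on $E^k$ by
\[
d\Lambda^\e=\prod_{j=1}^k\sigma_t^\e(x^j-x^{j+1})\;d\mu(x^1)\cdots d\mu(x^k),\qquad x^{k+1}=x^1 .
\]
Let $P_m^\e$ be the kernel of $T_\e^m$. This is the symmetric function
\[
P_m^\e(x,y)=\int\sigma_t^\e(x-z^1)\,\sigma_t^\e(z^1-z^2)\cdots\sigma_t^\e(z^{m-1}-y)\,d\mu(z^1)\cdots d\mu(z^{m-1}).
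\]
Suppose that $1\le i<j\le k$ and put $m=j-i$. Integrating out all vertices other than $x^i$ and $x^j$ gives, for every Borel set $U\subset E\times E$,
\begin{equation}\label{cut}
\Lambda^\e\{(x^i,x^j)\in U\}=\iint_U P_m^\e\,P_{k-m}^\e\,d\mu\,d\mu .
\end{equation}

\subsubsection{Lower bound}
Take $m=k/2$ and $U=E\times E$ in \eqref{cut}. By \eqref{hs} and self-adjointness,
\[
\Lambda^\e(E^k)=\|T_\e^{k/2}\|_\HS^2\ge\|T_\e^{k/2}\|^2=\|T_\e\|^k\ge\langle T_\e1,1\rangle^k .
\]
Therefore
\begin{equation}\label{lower}
\liminf_{\e\to0}\Lambda^\e(E^k)\ge M(t)^k>0 .
\end{equation}

\subsubsection{Upper bound}
The next lemma is the only place where we need $\eta>\frac12$.

\begin{lemma}\label{converge}
For each $m\ge2$, the kernels $P_m^\e$ converge in $L^2(\mu\times\mu)$ to a limit $P_m$ as $\e\to0$.
\end{lemma}

\begin{proof}
By \eqref{sup} and Lemma \ref{gain},
\[
\|T_\e\|_\HS^2=\iint\sigma_t^\e(x-y)^2\,d\mu(x)\,d\mu(y)\le C\e^{-1}\langle T_\e1,1\rangle\le C\e^{-1}.
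\]
Now write
\[
T_\e^m-T_{\e/2}^m=\sum_{l=0}^{m-1}T_\e^{\,l}\,(T_\e-T_{\e/2})\,T_{\e/2}^{\,m-1-l}.
\]
Since $m\ge2$, each term contains a factor $T_\e$ or $T_{\e/2}$ besides the difference. Using \eqref{hs}, estimate one such factor in the Hilbert--Schmidt norm and all the others in the operator norm. Lemma \ref{gain} yields
\[
\|P_m^\e-P_m^{\e/2}\|_{L^2(\mu\times\mu)}\le C_m\,\e^{\eta-\frac12},
\]
which is summable over dyadic $\e$.
\end{proof}

\subsubsection{The non-degeneracy argument}\label{nondeg}
Let $i<j$ be non-adjacent indices, meaning that $m=j-i$ satisfies $2\le m\le k-2$. By Lemma \ref{converge} and Cauchy--Schwarz, $P_m^\e P_{k-m}^\e\to P_mP_{k-m}$ in $L^1(\mu\times\mu)$. So for every $r>0$, \eqref{cut} gives
\begin{equation}\label{near}
\lim_{\e\to0}\Lambda^\e\{|x^i-x^j|<r\}=\iint_{|x-y|<r}P_m\,P_{k-m}\,d\mu\,d\mu .
\end{equation}
As $\mu$ has no atoms, the diagonal is $\mu\times\mu$-null, and the right side tends to $0$ as $r\to0$. Fix $r>0$ so small that the sum of \eqref{near} over all non-adjacent pairs is less than $M(t)^k$.

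By \eqref{lower}, for every small $\e$ the measure $\Lambda^\e$ has positive mass outside these sets. Hence there is a point $(x^1,\dots,x^k)\in E^k$ with
\[
\bigl||x^j-x^{j+1}|-t\bigr|\le\e\ \text{ for all }j,\qquad |x^i-x^j|\ge r\ \text{ for all non-adjacent }i,j .
\]
Since $E^k$ is compact, a subsequence of these points converges as $\e\to0$. In the limit, adjacent vertices are at distance $t>0$ and non-adjacent vertices are at distance at least $r$. This is a non-degenerate $k$-necklace of constant gap $t$. \qed

\subsection{Proof of Theorem \ref{gip}}

Part (i) is contained in Theorem \ref{main}. For part (ii), it suffices to check that the hypotheses force $\hd(E)>\frac{d+2}{2}$.

If $\delta\le\frac{d-2}{2}$, this follows from $\hd(E)>d-\delta$. If $\delta>\frac{d-2}{2}$, then, as $d\ge3$, we can choose $b$ with
\[
\tfrac{d+2}{2}<b<\min(d,\,2+\delta).
\]
By (B), \eqref{decay} and the boundedness of $\widehat\nu$,
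\[
I_b(\nu)\le C\int\min\bigl(1,|\xi|^{-2-\delta}\bigr)\,|\xi|^{b-d}\,d\xi<\infty .
\]
Thus $\hd(E)\ge b>\frac{d+2}{2}$ by (A). \qed

\section{Concluding remarks}\label{concluding}

We end with two refinements, neither of which is needed above, and with the limits of the method.

First, the rhombus in Theorem \ref{main} can be taken to lie in no plane. A planar rhombus satisfies $x^1+x^3=x^2+x^4$, so it is enough to avoid this relation. Given a finite measure $\lambda$ and $p\in\R^d$, put $g(u)=\lambda(B(u,r))$. Fubini's theorem and Cauchy--Schwarz give
\begin{align*}
|B(0,\tfrac r2)|\,(\lambda\times\lambda)\{|y+w-p|<r\}
&\le\int g(u)\,g(p-u)\,du\le\int g(u)^2\,du\\
&\le|B(0,r)|\,(\lambda\times\lambda)\{|y-w|<2r\}.
\end{align*}
Apply this with $p=x^1+x^3$ and $d\lambda(y)=\sigma_t^\e(x^1-y)\,\sigma_t^\e(y-x^3)\,d\mu(y)$, and integrate in $x^1$ and $x^3$. For $k=4$ the result is
\[
\Lambda^\e\{|x^2+x^4-x^1-x^3|<r\}\le2^d\,\Lambda^\e\{|x^2-x^4|<2r\}.
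\]
By \eqref{near}, for small $r$ the set on the left can be discarded along with the others in Section \ref{nondeg}.

Second, the gaps may vary. It is noted in \cite{GIP17} that the method there applies to necklaces obtained by doubling a chain. Here no such symmetry is required. Give the $j$th edge in $\Lambda^\e$ its own radius $t_j\in(0,R)$. The proof of Lemma \ref{converge} applies to any product $T_{t_1,\e}\cdots T_{t_m,\e}$ with $m\ge2$, uniformly in the radii. So for $k\ge4$ the mass $\Lambda^\e(E^k)$ converges uniformly to a continuous function of $(t_1,\dots,t_k)$. Wherever this function is positive, the argument of Section \ref{nondeg} produces a non-degenerate necklace with these gaps. By \eqref{lower}, for even $k\ge4$ and $t\in I$ this covers a neighborhood of $(t,\dots,t)$ in $\R^k$.

The parity of $k$ enters only through the lower bound \eqref{lower}, for which we have no substitute when $k$ is odd. In the plane the hypothesis $\hd(E)>\frac{d+2}{2}$ cannot be met, and Theorem \ref{maga} shows that no dimensional hypothesis yields rhombuses there. We do not know whether $\frac{d+2}{2}$ is sharp for rhombuses when $d\ge3$.

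\end{document}
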